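# A Rice theorem for finding graphs in context-free languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf and Fernau showed that, for many graph problems, one can decide whether a regular language of edge lists contains a positive instance. We determine how far this extends to context-free languages for two large families of problems. The question is undecidable for every nontrivial hereditary graph property, including planarity and bipartiteness, and for every nontrivial finite constraint satisfaction problem. For constraint satisfaction it remains decidable on all nonexpansive grammars. The main tool is a context-free grammar that verifies a computation using only disequalities between unary names. We also show that maximal planarity gives an undecidable problem already for regular languages.

## 1. Introduction

For a decision problem P, let int_Reg(P) ask whether a given regular language contains a positive instance of P. Let int_CF(P) be the same question for a given context-free grammar.

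We use the graph encoding of Wolf and Fernau [9]. An instance is a unary threshold followed by edge factors ▷aᵖ#▷a^q$. The vertices are the numbers that occur. Repeated edges count once, and a factor with p = q contributes only a vertex. Properties without a numerical parameter ignore the threshold.

Similarly, an instance of SAT, or of CSP(𝔹) for a finite relational structure 𝔹, is a list of clauses or atoms. Variable names are written in unary between delimiters.

### Previous results

Güler, Krebs, Lange and Wolf [4] proved that int_Reg(SAT) is decidable. Wolf and Fernau [9] gave three sufficient criteria, (a)–(c), for graph problems.

Diekert, Fernau and Wolf [2] described the structure of all graph families specified by regular languages. Their results extend to context-free languages with a *torsion property*: two distinct powers of the letter used for names must be syntactically equivalent. This excludes even comparing the lengths of two names, and they show that such languages specify only the graph families that regular languages specify. I know of no classification without that hypothesis.

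For regular languages, undecidability was known for specially constructed properties and for first-order sentences given as input [2, 7, 8]. The authors of [2] ask about properties outside their decidability theorem and report knowing no natural hard example.

### New results

A graph property is *hereditary* if it is closed under isomorphism and induced subgraphs. It is *trivial* if it contains all graphs, or contains no graph with a vertex.

**Theorem A.** For a hereditary property P, int_CF(P) is decidable if and only if P is trivial.

In contrast, int_Reg(P) is decidable for every decidable hereditary P (Section 5). We also show that all 17 problems listed under criteria (a) and (c) in [9, Table 1] become undecidable for context-free languages.

**Theorem B.** int_CF(SAT) is undecidable. For finite 𝔹, int_CF(CSP(𝔹)) is decidable if and only if some element z has (z,…,z) in every nonempty relation of 𝔹.

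A grammar is *nonexpansive* if no nonterminal derives a sentential form containing two copies of itself. These grammars generate the finite-index languages. That class contains the linear languages and is closed under union, concatenation, star and substitution.

**Theorem C.** For SAT and for every finite CSP(𝔹), it is decidable whether a nonexpansive grammar generates a satisfiable instance.

The usual grammars for Post's problem and for computation histories are nonexpansive. So Theorem C shows that Theorem B needs a different construction. The obstacle is that satisfiability never forces two names to be equal: making names distinct can only help. For comparison, tree automata with global disequality constraints between subtrees have decidable emptiness [1].

The next theorem overcomes this obstacle. A *coloured list* is a word a^{n₁}γ_{i₁} ⋯ a^{n_m}γ_{i_m}. Its j-th *block* has *value* n_j and *colour* i_j. Put T = {1, 4, 16, …}. Our two-counter machines are deterministic and start with empty counters, and "halting" means reaching the final state with empty counters. Halting is undecidable [5].

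**Theorem D.** Given k ≥ 1 and a two-counter machine, one can compute a context-free language of lists with colours 0,…,k such that:

1. If the machine halts, then in some list all blocks of colour 0 have values in T and all other blocks have values outside T.
2. If it does not halt, then in every list some value occurs in all k+1 colours.

In particular, it is undecidable whether a context-free language of red and blue unary blocks contains a word in which no red block has the same length as a blue block.

Finally, we give a natural undecidable case of the original regular problem.

**Theorem E.** int_Reg(Maximal Planar) is undecidable.

Throughout, we use the effective closure of context-free languages under finite transducers.

## 2. Proof of Theorem D

Blocks of colour 0 will act as equality tests, which succeed when their value lies in T. The grammar cannot check that a test succeeds. Instead, every subword that can take part in a test is forced to list, in the other colours, all wrong outcomes of that test. Producing this list requires further tests, but only smaller ones. The self-reference is similar in spirit to fixed-point tilings [3].

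### 2.1 Pieces

We use a letter a, a separator #, a mark ∘ for colour 0, and marks •₁,…,•_k for the other colours. A *piece* is a word

$$a^p\,\#\,b_1\,\#\cdots\#\,b_m\,\#\,a^s\qquad(m\ge0),$$

where each block b_j has the form aˣμaʸ for a mark μ. That block has value x+y. The pair (p,s) gives the left and right *overhangs* of the piece.

If W and W′ are pieces, so is WμW′. It has one new block, whose value is the right overhang of W plus the left overhang of W′. A finite transducer turns pieces with overhangs (0,0) into coloured lists, so it suffices to construct such pieces.

A piece is *honest* if all its blocks of colour 0 have values in T. It is *perfect* if, in addition, all its other blocks have values outside T. It *covers* N if every n < N outside T occurs in it in each of the colours 1,…,k.

Fix a perfect piece Γ with overhangs (0,0) that covers 256.

### 2.2 Words as overhangs

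Let D = {0,1,2,3}. For u ∈ D*, let [u] be its value in base 4, with the most significant digit first. Define

$$R(u)=4^{|u|}+[u],\qquad L(u)=3\cdot4^{|u|}-[u].$$

Then R(ε) = 1 and L(ε) = 3. For a digit d,

$$R(ud)=4R(u)+d,\qquad L(ud)=4L(u)-d.\tag{1}$$

**Lemma 1.** R(u)+L(v) ∈ T if and only if u = v. Moreover, R(u)+L(v) < 5·4^ℓ, where ℓ = max(|u|,|v|).

*Proof.* We have 4^{|u|} ≤ R(u) < 2·4^{|u|} and 2·4^{|v|} < L(v) ≤ 3·4^{|v|}. If the lengths differ, the sum lies strictly between 4^ℓ and 4^{ℓ+1}. If they agree, the sum is 4^{ℓ+1}+[u]−[v], which lies strictly between 3·4^ℓ and 5·4^ℓ. ∎

Put M = 4⁵. We use the following relations on D* and their converses. Here d,e ∈ D and 0 ≤ r < M.

- inc = {(u,v) : |u| = |v|, [v] = [u]+1}, and dec = inc⁻¹.
- wrap = {(0ⁿ,3ⁿ) : n ≥ 0} and grow = {(0ⁿ,0ⁿ⁺¹) : n ≥ 0}.
- push_d = {(u,du) : u ∈ D*} and shift_{d,e} = {(du,ue) : u ∈ D*}.
- id_K = {(u,u) : u ∈ K}, for K = D\*, {ε} or 0\*1.
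- skip_r = {(0^{|u|},u) : M[u]+r ∈ T}.

Close this family under the quotients ρ/(d,e) = {(u,v) : (ud,ve) ∈ ρ}. Each listed relation is recognised by a finite automaton that reads both words synchronously from the right. For skip_r, this holds because the numerals of elements of T form the language 0\*10\*. The resulting family ℛ is therefore finite and computable. In every relation of ℛ, related words differ in length by at most one.

### 2.3 The grammar

For each ρ ∈ ℛ there is a nonterminal ⟨ρ⟩, called a *link*. Every nonterminal will derive only pieces.

**Links.** For each (u,v) ∈ ρ with |u|,|v| ≤ 2, and for all d,e ∈ D:

$$\langle\rho\rangle\to a^{L(u)}\,\Gamma\,a^{R(v)},\qquad
\langle\rho\rangle\to a^{3-d}\,I_3\circ\langle\rho/(d,e)\rangle\circ O_1\,a^e .$$

**Counting.**

$$\begin{aligned}
I_0&\to \Gamma a\ \mid\ I_0\circ\langle\mathrm{grow}\rangle\\
Z&\to a^3\Gamma\ \mid\ \langle\mathrm{grow}^{-1}\rangle\circ Z\\
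E&\to I_0\ \mid\ a^M E\circ\langle\mathrm{inc}\rangle\\
I_1&\to a\,I_0\circ\langle\mathrm{wrap}\rangle\ \mid\ a^4I_1\circ\langle\mathrm{dec}\rangle\\
I_j&\to a^4I_{j-1}\circ\langle\mathrm{wrap}\rangle\ \mid\ a^4I_j\circ\langle\mathrm{dec}\rangle\qquad(j=2,3)\\
O_0&\to\langle\mathrm{grow}^{-1}\rangle\circ C_0\ \mid\ \langle\mathrm{dec}\rangle\circ O_0\,a^4\\
O_1&\to\langle\mathrm{wrap}\rangle\circ O_0\,a^4\ \mid\ \langle\mathrm{dec}\rangle\circ O_1\,a^4
\end{aligned}$$

**Covering.** Enumerate {1,…,k} × {0,…,M−1} as (i_j,r_j) for 0 ≤ j < kM. For these j and all d ∈ D:

$$\begin{aligned}
C_j&\to\langle\mathrm{push}_1\rangle\circ A_j\circ a^3\Gamma\\
A_j&\to\langle\mathrm{shift}_{0,d}^{-1}\rangle\circ A_j\circ\langle\mathrm{push}_d^{-1}\rangle\ \mid\ \langle\mathrm{id}_{0^*1}\rangle\circ B_j\\
B_j&\to\langle\mathrm{shift}_{0,d}\rangle\circ B_j\circ\langle\mathrm{shift}_{d,d}^{-1}\rangle\ \mid\ \langle\mathrm{push}_1^{-1}\rangle\circ F_j\\
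F_j&\to C_{j+1}\,a^{r_j}\bullet_{i_j}E\ \mid\ C_{j+1}\,a\circ I_0\circ\langle\mathrm{skip}_{r_j}\rangle\\
C_{kM}&\to\langle\mathrm{inc}\rangle\circ C_0\ \mid\ \langle\mathrm{wrap}^{-1}\rangle\circ Z
\end{aligned}$$

**The machine.** Represent a counter value n by 0ⁿ. Increment, decrement, zero test and "no change" are then the relations grow, grow⁻¹, id_{ε} and id_{D*}. Let q₀ be the initial state and h the final state. For each transition from q to q′ that acts on the counters by ρ and σ, add the first rule below. Add the other two rules once.

$$Y_q\to\langle\rho\rangle\circ Y_{q'}\circ\langle\sigma^{-1}\rangle,\qquad
Y_h\to a^3\Gamma a,\qquad S\to\Gamma a\circ Y_{q_0}\circ a^3\Gamma .$$

The start symbol is S.

### 2.4 Honest pieces

**Lemma 2.** An honest piece derived from a nonterminal has the following overhangs, for some u,v ∈ D*:

$$\begin{array}{ll}
\langle\rho\rangle & (L(u),R(v))\text{ with }(u,v)\in\rho\\
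I_0 & (0,R(u))\text{ with }u\in0^*\\
Z & (L(u),0)\text{ with }u\in0^*\\
E & (M[u],R(u))\\
I_j\ (j=1,2,3) & \big(4(j4^{|u|}-[u])-3,\ R(u)\big)\\
O_j\ (j=0,1) & \big(L(u),\ 4(j4^{|u|}+[u])\big)\\
C_j & (L(u),0)\\
A_j,B_j,F_j,Y_q & (L(u),R(v))\\
S&(0,0)
\end{array}$$

Call an overhang displayed as L(u) or R(u) a *port holding u*. The nonzero overhangs of Γa, a³Γ and a³Γa are ports holding ε.

*Proof.* Use induction on the derivation. The subpieces of an honest piece are honest, so the table applies to them.

The first ∘ in the second rule for F_j creates a block of value 1. Every other ∘ in a rule stands between a right port and a left port. By honesty and Lemma 1, these two ports hold the same word.

For the counting rules, an inc step raises [u] by one and a dec step lowers it by one. A wrap step changes [u] from 0 to 4^{|u|}−1. Substitution gives the stated formulas.

In particular, I₃ has left overhang 4L(u)−3 and O₁ has right overhang 4R(v). By (1), the recursive link rule gives overhangs (L(ud),R(ve)) with (u,v) ∈ ρ/(d,e), as required. The remaining rows follow directly from the rules. ∎

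**Lemma 3.** An honest C₀-piece whose port holds 0ⁿ covers M·4ⁿ.

*Proof.* Consider an honest C_j-piece, with j < kM, whose port holds u = u₁⋯u_n. We follow its derivation downwards and record the words held by the two ports.

The first A_j holds (1u, ε). A recursive A_j-step changes (xd, v) to (0x, dv). After t ≤ n steps the pair is

$$(0^t1u_1\cdots u_{n-t},\ \ u_{n-t+1}\cdots u_n).$$

After more than n steps, the first word consists of zeros and remains so. Thus the exit to B_j happens exactly at t = n, with the pair (0ⁿ1, u).

A recursive B_j-step changes (0x, dv) to (xd, vd). After t steps the pair is

$$(0^{n-t}1u_1\cdots u_t,\ \ u_{t+1}\cdots u_nu_1\cdots u_t).$$

A further step needs a leading 0 in the first word, and the exit needs a leading 1. So the exit happens at t = n, and F_j holds (u,u). The word has been copied.

The first rule for F_j now creates a block of colour i_j and value M[u]+r_j. The second rule is possible only if M[u]+r_j ∈ T. Both rules continue with C_{j+1} holding u.

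At C_{kM}, either u is incremented and we return to C₀, or u = 3ⁿ. Starting from 0ⁿ, the derivation therefore passes through every j for every u ∈ Dⁿ. The numbers M[u]+r exhaust the interval from 0 to M·4ⁿ−1. ∎

**Lemma 4.** If an honest piece derived from a nonterminal has a port holding w, then it covers 4^{|w|+2}. The same holds for Γa, a³Γ and a³Γa.

*Proof.* The three constant pieces and the nonrecursive links contain Γ, and their ports hold words of length at most 2.

Consider a recursive link with ports holding ud and ve. Its O₁-subpiece holds v. Since dec and wrap preserve length, that subpiece contains a C₀-piece holding 0^{|v|−1}. By Lemma 3 it covers 4^{|v|+4}. This suffices because |ud| and |ve| are at most |v|+2.

Every port of any other nonterminal is inherited from the first or last factor of its rule. Induction finishes the proof. ∎

### 2.5 If the machine does not halt

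Suppose S derives an honest piece. By Lemmas 1 and 2, its nested Y-subpieces describe a run from (q₀,0,0) to (h,0,0). So if the machine does not halt, every piece derived from S is dishonest.

Take such a derivation, and choose a minimal subderivation whose piece is dishonest. All its proper subderivations are honest. The offending block is therefore created by a ∘ in its top rule. By Lemma 2, this block has value

$$n=R(u)+L(v)\notin T,$$

where u and v are held by the two adjacent ports.

Let ℓ = max(|u|,|v|). Lemma 1 gives n < 4^{ℓ+2}. By Lemma 4, one of the two adjacent pieces covers 4^{ℓ+2}. Hence n occurs in the colours 1,…,k as well as in colour 0. This proves part 2.

### 2.6 If the machine halts

We claim that for every ρ ∈ ℛ and (x,y) ∈ ρ, the link ⟨ρ⟩ derives a perfect piece with overhangs (L(x),R(y)). Use induction on ℓ = max(|x|,|y|). The nonrecursive rules handle ℓ ≤ 2.

Let ℓ ≥ 3, and assume the claim for words of length at most ℓ−1.

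- The counting rules give perfect pieces for I₀, Z, E, I₁, I₂ and I₃, for every word of length at most ℓ−1 allowed in Lemma 2.
- For n ≤ ℓ−2, the derivation described in Lemma 3 uses only words of length at most n+1. Choose the second rule for F_j exactly when M[u]+r_j ∈ T. This gives a perfect C₀-piece holding 0ⁿ.
- Consequently, O₀ and O₁ have perfect pieces holding any word v with 1 ≤ |v| ≤ ℓ−1.

Write (x,y) = (ud,ve). Both u and v have length between 1 and ℓ−1. Apply the recursive link rule to perfect pieces for I₃, ⟨ρ/(d,e)⟩ and O₁. The two new blocks have values in T by Lemma 1. This proves the claim.

Following a halting run with perfect links now gives a perfect S-piece. This proves part 1, and Theorem D. ∎

## 3. The classifications

### 3.1 Proof of Theorem B

For SAT, use Theorem D with k = 1. Replace a block of value n by the unit clause x_n if its colour is 0, and by ¬x_n otherwise. A satisfiable formula occurs if and only if the machine halts.

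Suppose 𝔹 has an element z as in the theorem. Then an instance is satisfiable exactly when it uses no empty relation. This is a regular condition, so the problem is decidable.

Suppose there is no such z. Passing to the core of 𝔹 preserves both this assumption and the CSP. We may therefore assume that every endomorphism of 𝔹 is an automorphism.

Reserve one variable for each element of 𝔹, and begin every instance with all atoms that hold in 𝔹. After composition with an automorphism, any solution assigns each reserved variable its own element. So these variables act as constants.

A *slot* is an atom with one open position and constants in all other positions. It defines a subset of 𝔹. The nonempty sets defined by slots have no common element. Indeed, given a common element z, we could start from any tuple of any relation and replace its entries by z one at a time, staying in the relation.

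Choose a minimal family σ₀,…,σ_k of slots whose sets are nonempty but have empty intersection. Then k ≥ 1. Apply Theorem D, and replace each block of colour i and value n by σ_i(x_n), where the x_n are unreserved variables.

If the machine halts, there is an instance in which each x_n occurs either only in σ₀ or only in σ₁,…,σ_k. By minimality this instance is satisfiable. If the machine does not halt, every instance places some x_n in all k+1 slots and is unsatisfiable. ∎

### 3.2 An elementary reduction

The cases not handled by Theorem D need only the standard arithmetic coding of counter machines [5]. Number the states, and code the configuration (q,x,y) by 5^q2ˣ3ʸ. Let n₀ and n_h code the initial and halting configurations.

One step is a partial function f on the positive integers, undefined at n_h. Its domain is a union of residue classes, and on each class it is multiplication by a rational constant. Hence J = {aⁿ$a^{f(n)} : n ∈ dom f} is context-free.

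**Lemma 5.** One can compute a context-free language of nonempty lists of pairs of unary numbers with the following properties. If the machine halts, some list has all its entries equal. Otherwise every list contains a pair of unequal numbers.

*Proof.* Let Q = {a^z#a^z : z ≥ 0}, and take a^{n₀} Q (JQ)* a^{n_h}. Its lists have the form

$$(n_0+z_0,\ y_0+z_0),\ (f(y_0)+z_1,\ y_1+z_1),\ \dots,\ (f(y_{m-1})+z_m,\ n_h+z_m).$$

If every pair is equal, the list describes a halting run. Conversely, given a halting run, choose the z_i so that all entries equal one large number. ∎

### 3.3 Proof of Theorem A

If P is trivial, its positive encodings form a regular language, so int_CF(P) is decidable.

Let P be nontrivial. Then K₁ ∈ P. In each reduction below, a fixed graph is written using reserved names, and z₀,z₁,… denote the unreserved vertices. A *star forest* is a disjoint union of stars K_{1,t} with t ≥ 0.

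**Case 1: P contains all star forests.**

An *m-extension* of a graph F adds an independent set of new vertices, each with at most m neighbours in F. We claim that for some F and m ≥ 1, all m-extensions of F lie in P but some (m+1)-extension does not.

Suppose not. Then whenever P contains all 1-extensions of F, it contains all extensions of F. The 1-extensions of edgeless graphs are star forests, so P contains all bipartite graphs. For t ≥ 2, a 1-extension of a t-colourable graph is t-colourable. Also, every (t+1)-colourable graph is an extension of a t-colourable graph. By induction P contains all graphs, a contradiction.

Fix such F and m. Choose an (m+1)-extension H ∉ P with as few new vertices of degree m+1 as possible. Let x be one of these vertices, with neighbours c₀,…,c_m.

Apply Theorem D with k = m. Write down H−x, and replace each block of colour i and value n by the edge {c_i,z_n}.

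If the machine halts, then in some resulting graph every z_n has at most m neighbours. That graph is an (m+1)-extension of F with fewer new vertices of degree m+1 than H. It therefore lies in P.

If the machine does not halt, every resulting graph has a vertex z_n adjacent to exactly c₀,…,c_m. Together with H−x, this vertex induces H. So none of the graphs lies in P.

**Case 2: P omits a star forest.**

We first find a graph H ∉ P of one of two kinds:

1. H is a disjoint union F+K₂, and F+K₁ ∈ P.
2. H has two leaves x,x′ with a common neighbour c, and H−x′ ∈ P.

Take a smallest star forest outside P. If it has an edge, it is of one of these kinds. If it is edgeless, heredity shows that P omits some star. The smallest omitted star has an edge and is of one of these kinds.

Now use Lemma 5. For the first kind, write down F and replace each pair (n,n′) by the edge factor for z_n and z_{n′}. A list with all entries equal gives F+K₁. An unequal pair gives an induced H.

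For the second kind, write down H−x−x′ and replace each entry n by the edge {c,z_n}. A list with all entries equal gives H−x′. Two unequal entries give an induced H.

In both cases, a graph in P occurs if and only if the machine halts. ∎

### 3.4 The problems of Wolf and Fernau

**Corollary 6.** int_CF(P) is undecidable for every problem P in rows (a) and (c) of [9, Table 1].

*Proof.* Eleven of these problems are nontrivial hereditary properties once a suitable threshold is fixed. They are Emptiness, Vertex Cover, Bipartiteness, Coloring, k-Coloring, Forest, Edge Bipartization, Odd Cycle Transversal, Feedback Edge Set, Feedback Vertex Set and Partition Into Forests. Theorem A applies to them.

For Dominating Set, use Lemma 5 with threshold 1. Replace each pair (n,n′) by the edges {c,z_n} and {c′,z_{n′}}, where c and c′ are reserved. Some vertex dominates the graph exactly when all entries are equal.

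Five problems remain. Take the edges {c,z_{n₀}} and {c′,z_{n_h}}, followed by any sequence of edges {z_n,z_{f(n)}}. If the machine halts, one of these graphs is a path.

Otherwise, the first two edges always lie in different components. This is because the truth of "the f-orbit of n reaches n_h" is the same at both ends of each edge {z_n,z_{f(n)}}.

Allowing any threshold settles Connectedness, Connected Vertex Cover, Connected Dominating Set and Diameter. Threshold 1 settles Partition Into Connected Components. ∎

## 4. Proof of Theorem C

We represent derivations by labelled trees in which names are affine forms. A finite tree automaton checks the names with small constant terms. All other names can be made distinct by pumping.

Intersection with a regular language, trimming and conversion to Chomsky normal form preserve nonexpansiveness. We may thus assume that the grammar is in that normal form and generates only well-formed instances. The empty word is checked separately.

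### 4.1 Symbolic derivations

Call every letter other than a a *separator*. In a derivation tree, delete the subtrees that yield no separator, and contract the resulting unary paths. This gives a binary tree whose leaves correspond to the separators.

Each node stands for a derivation A ⇒* aᵖBaˢ, followed by a binary rule or a separator rule for B. By Parikh's theorem [6], the possible pairs (p,s) for given A and B form a computable finite union of linear sets.

Label the node with A, the rule, and one of these linear sets. Then p and s are affine forms with coefficients in ℕ, in variables private to that node. Call them its left and right forms.

The *gap* between two consecutive leaves belongs to their lowest common ancestor ν. Its form is the sum of

- the right forms along the rightmost branch of the left subtree of ν, and
- the left forms along the leftmost branch of the right subtree of ν.

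If the gap is a variable name, add a *colour* for it to the label of ν. The colour is an element of 𝔹, or a truth value in the case of SAT. A finite tree automaton can check that these colours satisfy every listed constraint. Include its states in the labels.

We obtain a set 𝒯 of trees over a finite label set Λ. It is defined by conditions on the root, the leaves and the parent–children triples.

Two gaps *clash* if they have different colours and identical forms. The grammar generates a satisfiable instance if and only if some tree in 𝒯 has no clash. Indeed, a solution colours equal names equally. Conversely, finitely many distinct affine forms take distinct values at a suitable point with coordinates in ℕ. At that point, the colours of a clash-free tree define a solution.

Number the strongly connected components of the grammar so that the numbers never increase along a derivation. The *rank* of a node is the number of the component of its nonterminal A. The rank of a subtree is that of its root. By nonexpansiveness, at most one child of a node has the same rank as that node.

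### 4.2 A finite test

We will choose numbers N₁,N₂,… ≥ 2, one for each rank. A gap is *j-long* if at least N_j nodes of rank j contribute a positive constant term to it. It is *short* if it is not j-long for any j. The constant terms of short gaps are bounded. A tree is *good* if no two short gaps clash.

The *overhangs* of a subtree are the sum of the left forms along its leftmost branch and the sum of the right forms along its rightmost branch. Let λ and μ be their linear parts. The *type* of the subtree records:

- its root label;
- for each overhang, the number of positive constant contributions of each rank j, capped at N_j, and its constant term if no cap is reached;
- which of 0, λ and μ are equal;
- for each of 0, λ and μ, the set of pairs (colour, constant term) of short gaps inside the subtree with that linear part.

Different nodes have disjoint variables, and the variables of a subtree affect outside gaps only through its overhangs. So the type and goodness of a tree are determined by its root label and by the types and goodness of its two subtrees.

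There are finitely many types. We can therefore decide whether 𝒯 contains a good tree. Moreover, good subtrees of equal type can be exchanged without affecting goodness or membership in 𝒯.

The number of types of subtrees of rank less than j has a computable bound K_j that depends only on the grammar and on N₁,…,N_{j−1}. Define successively

$$W_j=|\Lambda|K_j+2,\qquad N_j=2W_j^2+6 .$$

A clash-free tree is good. It remains to turn a good tree into a clash-free one.

### 4.3 Pumping a long gap

**Lemma 7.** Let g be a j-long gap of a good tree in 𝒯. We can modify the tree, keeping it good and in 𝒯, so that the constant term of g exceeds any given bound and the constant terms of all other gaps. No other gap that is i-long for some i ≥ j is changed, removed or created.

*Proof.* One of the two branches contributing to g has at least W_j²+3 nodes of rank j with positive constant contribution. By symmetry, assume it is a leftmost branch.

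Its nodes of rank j are consecutive. Call them ν₀,…,ν_m from the bottom up. For p ≥ 1, the right subtree t_p of ν_p has rank less than j.

By exchanging subtrees, make those of t₂,…,t_{m−1} that have equal type identical as labelled trees. Put s_p = (label of ν_p, t_p). The word s₁⋯s_m now has at most W_j distinct letters.

There are therefore indices 1 ≤ p < q < m such that s_ps_{p+1} = s_qs_{q+1} and ν_p contributes a positive constant to g. Replace s_p⋯s_{q−1} by h ≥ 1 consecutive copies, giving all new nodes fresh variables. This preserves the first two and last two letters of the word and creates no new factor of length three. In particular, the tree remains in 𝒯.

A gap between consecutive subtrees is determined, up to renaming variables, by two consecutive letters. So pumping creates no new pair (colour, constant term) among short gaps with linear part zero.

Any other clash is between two gaps that share a variable, and hence a contributing node. There are three possibilities for this node.

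- It is on the pumped branch. Then one of the gaps is g, which is long.
- It is in one of the attached subtrees. Then both gaps lie inside that subtree or border it. They are determined by three consecutive letters or, at an end, by two letters and the unchanged rest of the tree. The same clash would have existed before pumping.
- It is elsewhere. Then each of the two gaps is either g or unchanged by pumping.

Thus the tree remains good.

Apart from g, every gap affected by the exchange or the pumping lies inside an attached subtree or between two consecutive ones. It receives at most one contribution of rank at least j. So it is not i-long for any i ≥ j.

Finally, the constant terms of the gaps other than g are bounded independently of h. The constant term of g tends to infinity with h. ∎

Process the ranks in decreasing order. At rank j, apply Lemma 7 once to each j-long gap not yet treated, using the bound on the constant terms of short gaps. The last sentence of the lemma shows that this terminates and that a treated gap never changes again.

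At the end, every long gap has been treated. The long gaps have pairwise distinct constant terms, all larger than those of the short gaps. The tree is good, so it has no clash.

Hence the grammar generates a satisfiable instance exactly when 𝒯 contains a good tree, which is decidable. ∎

## 5. Regular languages

### 5.1 Hereditary properties

For comparison with Theorem A, we recall why int_Reg(P) is decidable for every decidable hereditary P. The argument is the retraction idea of [2].

Call two names equivalent if they induce the same transitions in the automaton, and let c be the number of classes. Suppose an accepted word encodes G ∈ P. Choose one of its edge factors for each ordered pair of classes that occurs, and let U be the set of their endpoints.

Replace every factor with an endpoint outside U by the chosen factor for its pair of classes. The new word is accepted and encodes G[U] ∈ P, where |U| ≤ 2c².

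After renaming within classes, we need only the first 2c² names of each class. There are finitely many graphs on these names, and each has a regular set of encodings. We can test them all.

### 5.2 Proof of Theorem E

We use the standard interpretation of null-homotopies as triangulated discs.

By the Novikov–Boone theorem, some finitely presented group has an undecidable word problem. It is the fundamental group of a finite simplicial complex K. Thus it is undecidable whether a closed edge walk in K is null-homotopic. After barycentric subdivision, every clique in the graph of K spans a simplex.

Let v₁,…,v_m be a closed walk. Repeating vertices if necessary, assume m ≥ 4. Label each name i ∈ {1,…,m} with v_i. Label the names greater than m periodically with all the vertices of K.

Our language first lists a wheel with centre 0 and rim 1,…,m. It then lists any sequence of edge factors for names x > m and y ≥ 1 whose labels are equal or adjacent. This language is regular. We claim that it contains a maximal planar graph exactly when the walk is null-homotopic.

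Suppose it contains a maximal planar graph. That graph triangulates the sphere, and the neighbours of 0 form a cycle around 0. The only edges among 1,…,m are the rim edges, so this cycle is the rim. The triangles not containing 0 form a disc bounded by the rim.

The labels of each such triangle form a clique and therefore span a simplex of K. So the labelling extends continuously over the disc, and the walk is null-homotopic.

Conversely, suppose the walk is null-homotopic. The relative simplicial approximation theorem [10] says that a continuous map of finite complexes that is simplicial on a subcomplex can be replaced by a simplicial map on a subdivision, leaving that subcomplex and the map on it unchanged. Hence there is a triangulated disc with boundary 1′,…,m′ and a simplicial map to K sending i′ to v_i.

Surround this disc by the cycle 1,…,m, joining i to i′ and (i+1)′, with indices modulo m. Then add the centre 0 on the outside. The result is a simplicial sphere, so its graph is maximal planar.

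Give the vertices of the inner disc distinct names greater than m, with the labels prescribed by the simplicial map. The resulting edge list belongs to the language. ∎

## 6. Scope

Theorems A and B are complete classifications for hereditary properties and finite constraint satisfaction problems. They do not cover the maximisation problems in row (b) of [9, Table 1], such as Independent Set, whose context-free status I leave open. The lower bounds also hold for binary names, since a transducer can replace aⁿ by 1ⁿ⁺¹. Theorem C is proved only for unary names.
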